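\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Null cones modulo $p^m$]{The null cone of a reductive representation modulo $p^m$}
\author{Claude}
\date{Autonomous unpublished manuscript}

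\begin{abstract}
For an arbitrary representation of a split reductive group, we count the points of the null cone over the finite rings $\cO/\cP^m$, where $\cO$ is the valuation ring of a local field with residue field $\F_q$. The count is a polynomial in $q$, given by an Euler characteristic integral over a polytope that involves only weights and roots. As a consequence, the Igusa zeta function of the null cone is a single rational function of $q$ and $q^{-s}$, with an explicit denominator. We assume no open orbit and use no resolution of singularities, and the local field may have positive characteristic. The residue characteristic must not divide a nonzero maximal minor of the matrix of weights, which for quivers is no restriction. A variant holds at every prime.
\end{abstract}
\maketitle

\section{Introduction}

We compute the local zeta function of the null cone of an arbitrary representation of a split reductive group. This amounts to counting, for all $m$, the common zeros modulo $\cP^m$ of the relative invariants attached to a character.

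On a prehomogeneous vector space a character has, up to scalars, at most one relative invariant $f$, and the zeta function is the integral of $|f|^s$. The Fundamental Theorem describes the Fourier transform of such characters of $f$; see J.~Igusa \cite{I} for local fields, J.~Denef and A.~Gyoja \cite{DG} for finite fields, and R.~Cluckers and A.~Herremans \cite{CH} for the rings $\cO/\cP^m$. The integral itself was computed for many of these spaces, one at a time, mainly by Igusa \cite{I}. Without an open orbit, formulas are known for special families, such as monomial ideals \cite{HMY} and determinantal ideals \cite{Do}.

For $m=1$ the count is known for all representations. M.~Clarke and A.~Premet \cite{CP} proved, by means of the Hesselink stratification, that the number of $\F_q$-points of the null cone is a polynomial in $q$; for quivers see M.~Reineke \cite{R}. For $m>1$ the general tool is Denef's formula \cite{D}, which requires an embedded resolution with good reduction. In positive characteristic even the rationality of local zeta functions is open in general, see \cite{N}.

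\medskip

Our setting is the following. Let $G$ be a split connected reductive group over $\Z$ with split maximal torus $T$ and set of roots $\Sigma$, and choose a set of positive roots. Let $V$ be a representation of $G$, free of rank $n$ over $\Z$. Fix a basis of weight vectors, with weights $\lambda_1,\dots,\lambda_n$, and write $x_1,\dots,x_n$ for the coordinates. We assume that $V_\C$ has finite kernel, so that the weights span $X^*(T)\otimes\Q$. Write the weights as the rows of a matrix with respect to a basis of $X^*(T)$, and let $N$ be the least common multiple of its nonzero maximal minors.

Let $\phi$ be a nontrivial character of $G$. Let $S_j$ be the group of $f\in\Z[V]$ with $f(gx)=\phi(g)^jf(x)$, and suppose that $S_j\neq0$ for some $j>0$. The graded ring $\bigoplus_{j\geq0}S_j$ is finitely generated \cite{S}. Choose homogeneous generators, and raise those of positive degree to powers $f_1,\dots,f_a$ that lie in the same $S_k$. We call the scheme
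\[
\cN:\quad f_1=\dots=f_a=0
\]
the \emph{null cone}. It is the locus of $\phi$-unstable vectors. Hilbert's null cone for a group $G_1$ is the case where $G=G_1\times\mathbb G_m$, the second factor acts by scalars, and $\phi$ is the projection onto it.

Put $A=X_*(T)\otimes\R$, and write $b^+=\max(b,0)$ for real $b$. The kernels of the weights, of the roots and of $\phi$ divide $A$ into finitely many pointed cones. Let $\cU\subset X_*(T)$ be the set of primitive generators of their edges, and put
\[
\nu(u)=\sum_{i=1}^n\lambda_i(u)^+-\sum_{\alpha\in\Sigma}\alpha(u)^+,
\qquad
\cR=\{u\in\cU\mid\phi(u)>0,\ \nu(u)>0\}.
\]

Let $K$ be a non-archimedean local field of any characteristic, with valuation $\ord$, valuation ring $\cO$, maximal ideal $\cP=\pi\cO$, and residue field $\F_q$ of characteristic $p$. The Haar measure $dx$ gives $V(\cO)$ volume $1$.

\begin{theorem}\label{thmA}
Suppose that $p\nmid N$. For $m\geq1$ and a function $\Phi:V(\cO/\cP^m)\to\C$ put
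\[
Z_\Phi(s)=\int_{V(\cO)}\Phi(x)\max_j|f_j(x)|^s\,dx,\qquad\Re(s)>0.
\]
\begin{enumerate}
\item The product
\[
Z_\Phi(s)\prod_{u\in\cR}\bigl(1-q^{-\nu(u)-k\phi(u)s}\bigr)
\]
is a polynomial in $q^{-s}$. Each pole of $Z_\Phi$ has order at most $\dim T$.
\item For $\Phi=1$ this product equals $P(q,q^{-s})$, where $P\in\Z[X,X^{-1},Y]$ does not depend on $K$.
\end{enumerate}
\end{theorem}

Thus the zeta function is governed by the weights and the roots, although the orbits in the null cone in general have moduli and admit no classification. The Theorem applies, for instance, to forms of any degree in any number of variables, to tensors of any format, and, with $N=1$, to representations of any connected quiver.

We also determine the coefficients of the zeta function. The formula uses integration with respect to the Euler characteristic.

\begin{definition}
Let $\Delta\subset A$ be a finite disjoint union of bounded, relatively open, convex polytopes $\sigma$, and let $F$ be a function that is constant on each $\sigma$. Put
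\[
\int_\Delta F\,d\chi=\sum_\sigma(-1)^{\dim\sigma}F(\sigma).
\]
This does not depend on the decomposition and is additive in $\Delta$.
\end{definition}

Put $\epsilon_\alpha=1$ for positive roots and $\epsilon_\alpha=0$ for negative roots. For $y\in A$ define
\[
w(y)=\sum_{\alpha\in\Sigma}\bigl(\lceil\alpha(y)\rceil-\epsilon_\alpha\bigr)^+,
\qquad
e(y)=\sum_{i=1}^n\lceil\lambda_i(y)\rceil^+-w(y).
\]
The function $h(y)=\sum_i|\lambda_i(y)|$ is a norm on $A$. Let $c$ be the maximum of $h(u)/\phi(u)$ over the $u\in\cU$ with $\phi(u)>0$, and consider the compact polytopes
\[
\Delta(r,R)=\{y\in A\mid\phi(y)=r,\ h(y)\leq R\}.
\]

\begin{theorem}\label{thmB}
Suppose that $p\nmid N$. For all $m\geq1$ and all $R\geq cm/k$,
\[
\#\cN(\cO/\cP^m)=q^{mn}\int_{\Delta(m/k,R)}q^{-e(y)}\,d\chi(y).
\]
In particular, this number is a polynomial in $q$ that does not depend on $K$.
\end{theorem}

To prove these results we attach to a vector its \emph{level}, which records how small a lattice containing it can be, among the lattices parametrized by the Bruhat--Tits building (\S\ref{sec:prelim}). For $p\nmid N$ the level is the valuation of the invariants (\S\ref{sec:HM}). The lattices that contain a given vector form a convex set, whose Euler characteristic is $1$ or $0$. This writes the characteristic function of the null cone modulo $\cP^m$ as an alternating sum of characteristic functions of lattices (\S\ref{sec:euler}).

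Several of these ideas have precedents. Alternating sums of this kind were used for the adjoint representation by R.~Bezrukavnikov, D.~Kazhdan and Y.~Varshavsky \cite{BKV}, in their study of Bernstein projectors. The level is a version of the depth of A.~Moy and G.~Prasad \cite{MP}, who related it to Kempf's theory of instability. Its connection with minimal models and with convexity on the building appears in \cite{Ko} and \cite{GO}. Sums over cones in an apartment were used by Igusa \cite{I2} for integrals over the group itself.

\begin{remark}
The results of \S\ref{sec:euler} need no condition on $p$: the distribution of the level is given by the same formula over every local field. For $p\mid N$, however, the level can differ from the valuation of the invariants, see Example \ref{ex:wild}. At those primes we obtain no formula for $Z_\Phi$, and we do not prove its rationality in positive characteristic.
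\end{remark}

\section{Preliminaries on lattices and buildings}\label{sec:prelim}

Fix root homomorphisms $x_\alpha:\mathbb G_a\to G$ over $\Z$. The normalizer of $T$ in $G(K)$ acts on $A$: its integral points act through the Weyl group, and $\mu(\pi)$ acts as translation by $\mu$, for $\mu\in X_*(T)$. For $y\in A$ let $U_y$ be the group generated by the $x_\alpha(b)$ with $\alpha\in\Sigma$ and $\ord b\geq\alpha(y)$. Let $I\subset G(\cO)$ be the Iwahori subgroup generated by $T(\cO)$ and the groups $x_\alpha(\cP^{\epsilon_\alpha})$.

We use three standard facts about the extended building $\cB$ of $G$ over $K$, see \cite{BT} and \cite{T}.
\begin{itemize}
\item[(B1)] $\cB$ consists of the symbols $gy$ with $g\in G(K)$ and $y\in A$. One has $gy=g'y'$ if and only if some $\gamma$ in the normalizer of $T$ satisfies $y'=\gamma y$ and $g^{-1}g'\gamma\in U_y$.
\item[(B2)] $\cB$ is a CAT(0) space. Any two points lie in an apartment $gA$, and the geodesic between them is the affine segment there. In particular, nonempty convex subsets are contractible.
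\item[(B3)] Each $I$-orbit in $\cB$ meets $A$ in exactly one point. An element of $I$ that fixes a point fixes the closure of its facet pointwise. The orbit of $y\in A$ has $q^{w(y)}$ elements.
\end{itemize}
For the last statement, note that $w(y)$ is the number of walls strictly separating $y$ from the open alcove fixed by $I$.

\begin{lemma}\label{lem:norm}
Let $W$ be a representation of $G$, free of finite rank over $\Z$, with a basis of weight vectors of weights $\omega_i$. There are unique functions $\ord_y:W(K)\to\R\cup\{\infty\}$, for $y\in\cB$, such that $\ord_{gy}(gx)=\ord_y(x)$ for $g\in G(K)$ and
\[
\ord_y(x)=\min_i\bigl(\ord x_i-\omega_i(y)\bigr)\qquad\text{for }y\in A.
\]
For fixed $x$, the function $y\mapsto\ord_y(x)$ is concave along geodesics.
\end{lemma}

\begin{proof}
The formula on $A$ is equivariant for the normalizer of $T$. By (B1) it remains to show that $U_y$ preserves $\ord_y$. If $v$ is a basis vector of weight $\omega$, then $x_\alpha(b)v=\sum_{j\geq0}b^jv_j$, with $v_j$ integral of weight $\omega+j\alpha$. For $\ord b\geq\alpha(y)$ we get
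\[
\ord_y(b^jv_j)\geq j\ord b-\omega(y)-j\alpha(y)\geq\ord_y(v).
\]
So $x_\alpha(b)$ does not decrease $\ord_y$, and neither does its inverse. On any apartment $y\mapsto\ord_y(x)$ is a minimum of affine functions, which gives concavity by (B2).
\end{proof}

We apply the Lemma to three representations. For $W=V$ we obtain lattices
\[
V_y=\{x\in V(K)\mid\ord_y(x)\geq0\},\qquad V_{gy}=gV_y.
\]
For $y\in A$, the lattice $V_y$ is given by $\ord x_i\geq\lceil\lambda_i(y)\rceil$. For each $x$, the set of $y\in\cB$ with $x\in V_y$ is closed and convex.

For the representation of rank one with character $\phi$, the formula $\phi(y)=-\ord_y(1)$ extends $\phi$ from $A$ to $\cB$. The extension is affine along geodesics and satisfies $\phi(gy)=\phi(y)+\ord\phi(g)$.

Finally let $W$ be the exterior algebra of $V\oplus V^\vee$. The largest value of its weights at $y\in A$ is $h(y)$. Hence
\[
h(y)=-\min_{x\in W(\cO)}\ord_y(x)
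\]
extends $h$ to a convex $G(\cO)$-invariant function on $\cB$.

\begin{definition}
The \emph{level} of $x\in V(\cO)$ is
\[
\ell(x)=\sup\{\phi(y)\mid y\in\cB,\ x\in V_y\}\in[0,\infty].
\]
\end{definition}

\begin{lemma}\label{lem:level}
Let $x\in V(\cO)$.
\begin{enumerate}
\item If $\ell(x)$ is finite, there are $g\in G(\cO)$ and $y\in N^{-1}X_*(T)$ with $x\in V_{gy}$ and $\phi(y)=\ell(x)$. In particular, $\ell(x)\in N^{-1}\Z$.
\item If $0\leq r\leq\ell(x)$ with $r$ real, there is $y\in\cB$ with $x\in V_y$, $\phi(y)=r$ and $h(y)\leq cr$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (B3), each point of $\cB$ is of the form $gy$ with $g\in G(\cO)$ and $y\in A$. Suppose that $x'=g^{-1}x$ lies in $V_y$.

The inequalities $\lceil\lambda_i(y)\rceil-1\leq\lambda_i(y')\leq\lceil\lambda_i(y)\rceil$ define a compact polytope containing $y$, and $x'\in V_{y'}$ for all its points $y'$. One of its vertices satisfies $\phi(y')\geq\phi(y)$, and the vertices lie in $N^{-1}X_*(T)$ by Cramer's rule. This proves (1).

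In (2) we may assume that $r>0$ and, by (1), that $\phi(y)\geq r$. Take a closed cone of the decomposition of $A$ that contains $y$, and write $y=\sum a_uu$ with $a_u\geq0$, where $u\in\cU$ runs over the generators of its edges. On this cone $\phi\geq0$, and no $\lambda_i$ changes sign. Put
\[
y'=\frac r{\phi(y)}\sum_{\phi(u)>0}a_uu.
\]
Then $\phi(y')=r$ and $h(y')\leq cr$. Moreover $\lambda_i(y')\leq\lambda_i(y)^+\leq\ord x_i'$, because $x'\in V_y\cap V(\cO)$. So $gy'$ is as required.
\end{proof}

\section{A $p$-adic analogue of the Hilbert--Mumford criterion}\label{sec:HM}

The Hilbert--Mumford criterion detects the vanishing of the invariants by means of cocharacters. We show that the level detects their exact valuation. Two results of invariant theory are needed.

The first is geometric reductivity over $\Z$, see \cite{S} and \cite{FK}. Over $\overline\F_p$, disjoint closed $G$-stable subsets of an affine $G$-variety are separated by an invariant. Moreover, under a surjection of finitely generated commutative rings with $G$-action, every invariant of the target has a power that lifts to an invariant of the source.

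The second is the theorem of G.~Kempf.

\begin{lemma}[{\cite[\S\S3--4]{K}}]\label{lem:kempf}
Let a connected reductive group $H$ act on an affine variety $X$ over an algebraically closed field. Let $S\subset X$ be closed and $H$-stable, and let $v\notin S$ be a point whose orbit closure meets $S$.
\begin{enumerate}
\item There is a parabolic subgroup $P(v)$, each maximal torus of which has a cocharacter $\mu$ with $\lim_{b\to0}\mu(b)v\in S$. It is canonical: $P(gv)=gP(v)g^{-1}$, and $P(v)$ is unchanged by equivariant automorphisms of $(X,S)$.
\item If all the data are defined over a perfect field, then $H$ has a cocharacter $\mu$ over that field with $\lim_{b\to0}\mu(b)v\in S$.
\end{enumerate}
\end{lemma}

\begin{prop}\label{prop:HM}
For $x\in V(\cO)$ one has $\min_j\ord f_j(x)\geq k\ell(x)$. Equality holds if $p\nmid N$.
\end{prop}

\begin{proof}
Each monomial $\prod x_i^{a_i}$ of an element $f\in S_j$ satisfies $\sum a_i\lambda_i=j\phi$. Hence $\ord f\geq j\phi(y)$ on $V_y$ for $y\in A$, and by (B3) for all $y\in\cB$. This gives the inequality.

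Now let $p\nmid N$ and $\ell(x)<\infty$. By the choice of $f_1,\dots,f_a$, each $f\in S_j$ satisfies $\ord f(x)\geq(j/k)\min_i\ord f_i(x)$. It is therefore enough to find $j\geq1$ and $f\in S_j$ with $\ord f(x)=j\ell(x)$.

By Lemma \ref{lem:level} we may assume that $x\in V_y$, with $y\in N^{-1}X_*(T)$ and $\phi(y)=\ell(x)$. Let $\tau$ be the value of the cocharacter $Ny$ at $\pi^{1/N}$. The vector $\tau^{-1}x$ is integral over $K(\pi^{1/N})$. Call its reduction $\bar x\in V(\F_q)$. Then $\bar x_i\neq0$ if and only if $\ord x_i=\lambda_i(y)$. Since $f(\tau^{-1}x)=\phi(\tau)^{-j}f(x)$, we are done if $f(\bar x)\neq0$ for some $f\in S_j$ with $j\geq1$. Suppose that there is no such $f$.

Work over $\overline\F_p$. Let $G$ act on $X=V\times\mathbb A^1$, by $\phi^{-1}$ on the second factor, and put $S=V\times\{0\}$ and $v=(\bar x,1)$. The closure of $Gv$ meets $S$. Indeed, otherwise an invariant would separate the two sets. Expanding it in the last coordinate, we would find a relative invariant of character $\phi^j$, $j\geq1$, that is nonzero at $\bar x$. We could take it defined over $\F_p$, and then a power of it would lift to $\Z$, contrary to our assumption.

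Let $\theta\in T(\overline\F_p)$ be the value of $Ny$ at a primitive $N$-th root of unity; this is where we use that $p\nmid N$. Its connected centralizer $H$ is the reductive group generated by $T$ and the root groups with $\alpha(y)\in\Z$, and is split over $\F_q$. If $\bar x_i\neq0$ then $\lambda_i(y)\in\Z$, so $\theta$ fixes $\bar x$. Thus $\theta v$ differs from $v$ by a scaling of the last coordinate. By Lemma \ref{lem:kempf}(1), $\theta$ normalizes $P(v)$, and so it lies in $P(v)$. Being semisimple, it lies in a maximal torus of $P(v)$, and this torus is contained in $H$. Therefore the closure of $Hv$ already meets $S$.

By Lemma \ref{lem:kempf}(2) and the conjugacy of maximal split tori, there are $\bar g\in H(\F_q)$ and $\mu\in X_*(T)$ such that
\begin{equation}\label{eq:destab}
\phi(\mu)<0,\qquad\lambda_i(\mu)\geq0\quad\text{whenever }(\bar g\bar x)_i\neq0.
\end{equation}
The group $H(\F_q)$ is generated by $T(\F_q)$ and the $x_\alpha(\bar b)$ with $\alpha(y)\in\Z$. Lift these generators to $T(\cO)$ and to the elements
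\[
x_\alpha(b\pi^{\alpha(y)})=\tau x_\alpha(b)\tau^{-1},\qquad b\in\cO.
\]
This gives $g\in G(K)$ with $\ord\phi(g)=0$, $gx\in V_y$ and $\overline{gx}=\bar g\bar x$.

If $(\bar g\bar x)_i=0$, then $\ord(gx)_i>\lambda_i(y)$. Together with \eqref{eq:destab} this shows that $gx\in V_{y-\varepsilon\mu}$ for small $\varepsilon>0$. Hence $\ell(x)\geq\phi(y-\varepsilon\mu)>\phi(y)$, a contradiction.
\end{proof}

\section{Euler characteristics and the distribution of the level}\label{sec:euler}

In this section $p$ is arbitrary. Let $r\geq0$ and $R\geq cr$, and put
\[
D=\{y\in\cB\mid\phi(y)=r,\ h(y)\leq R\}.
\]
This set is convex, and $D=I\cdot\Delta(r,R)$ by (B3).

Subdivide the faces of $\Delta(r,R)$ by the hyperplanes on which a root or a nonzero weight takes an integer value. Each open cell of the subdivision lies in a facet, and $V_y$ and $w(y)$ are constant on it. By (B3), the $I$-translates of these cells make $D$ into a finite polyhedral complex, and the cell containing $y\in A$ has $q^{w(y)}$ distinct translates. For an open cell $\sigma$ of $D$, write $V_\sigma$ for the lattice attached to its points.

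\begin{prop}\label{prop:euler}
For $x\in V(\cO)$,
\begin{equation}\label{eq:pointwise}
\sum_{\sigma\subset D}(-1)^{\dim\sigma}\,\mathbf 1_{V_\sigma}(x)=
\begin{cases}1&\text{if }\ell(x)\geq r,\\0&\text{otherwise.}\end{cases}
\end{equation}
Consequently, for a locally constant $G(\cO)$-invariant function $\Phi$ on $V(\cO)$,
\begin{equation}\label{eq:integral}
\int_{\ell(x)\geq r}\Phi(x)\,dx=\int_{\Delta(r,R)}F_\Phi\,d\chi,
\qquad F_\Phi(y)=q^{w(y)}\int_{V_y\cap V(\cO)}\Phi(x)\,dx.
\end{equation}
For $\Phi=1$ one has $F_\Phi(y)=q^{-e(y)}$.
\end{prop}

\begin{proof}
The set $C=\{y\in D\mid x\in V_y\}$ is closed and is a union of cells. So it is a subcomplex, and the left side of \eqref{eq:pointwise} is its Euler characteristic. Since $C$ is convex, it is empty or contractible. By Lemma \ref{lem:level}(2) it is nonempty exactly when $\ell(x)\geq r$. This proves \eqref{eq:pointwise}.

Multiply by $\Phi$ and integrate over $V(\cO)$. All $I$-translates of a cell contribute the same amount, which gives \eqref{eq:integral}. Finally, $V_y\cap V(\cO)$ is defined by $\ord x_i\geq\lceil\lambda_i(y)\rceil^+$ for $y\in A$.
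\end{proof}

Next we sum over $r$. For a function $\Phi$ on $V(\cO/\cP^m)$, $m\geq1$, define the power series
\[
Y_\Phi(t)=\sum_{j\geq0}t^j\int_{\ell(x)=j/N}\Phi(x)\,dx.
\]

\begin{prop}\label{prop:series}
The product
\[
Y_\Phi(t)\prod_{u\in\cR}\bigl(1-q^{-\nu(u)}t^{N\phi(u)}\bigr)
\]
is a polynomial in $t$, and the poles of $Y_\Phi$ have order at most $\dim T$. For $\Phi=1$ the product is given by an element of $\Z[q,q^{-1},t]$ that does not depend on $K$.
\end{prop}

\begin{proof}
The level is $G(\cO)$-invariant, so we may replace $\Phi$ by its average over $G(\cO)$. Put $M_j=\int_{\ell\geq j/N}\Phi\,dx$. To control the directions in which $\phi$ vanishes we introduce a second variable, and put
\[
H(t,z)=\sum_{j,i\geq0}t^jz^i\int_{\{y\in A\,\mid\,\phi(y)=j/N,\ \lceil h(y)\rceil=i\}}F_\Phi\,d\chi.
\]
Formula \eqref{eq:integral} holds for all large $R$. Hence the coefficient of $t^j$ in $H$ is a polynomial in $z$, whose value at $z=1$ is $M_j$. Thus
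\begin{equation}\label{eq:H}
H\in\C[z][[t]],\qquad Y_\Phi(t)=(1-t^{-1})H(t,1)+t^{-1}M_0.
\end{equation}

We first show that $H$ is rational. Triangulate the cones of the decomposition of $A$ that lie in the half-space $\phi\geq0$, without adding edges. The half-space becomes a finite disjoint union of relatively open simplicial cones $\kappa$, and accordingly $H=\sum_\kappa H_\kappa$. Let $u_1,\dots,u_d\in\cU$ generate $\kappa$, so that $d\leq\dim T$. No weight or root changes sign on the closure of $\kappa$, and $h$ is linear there. We claim that
\begin{equation}\label{eq:shift}
F_\Phi(y+u_l)=q^{-\nu(u_l)}F_\Phi(y)\qquad\text{for }y=\sum a_ju_j\in\kappa\text{ with }a_l\geq m.
\end{equation}
Indeed, if $\lambda_i(u_l)\leq0$, then $\lceil\lambda_i\rceil^+$ has the same value at $y$ and at $y+u_l$. If $\lambda_i(u_l)>0$, then $\lambda_i(y)\geq m$. In that case $\Phi$ does not depend on $x_i$ on either lattice, and $\lceil\lambda_i\rceil^+$ increases by $\lambda_i(u_l)$. In the same way, the term of a root $\alpha$ in $w$ increases by $\alpha(u_l)^+$. This proves \eqref{eq:shift}.

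Cut $\kappa$ into the boxes $b_j<a_j\leq b_j+1$, with $b\in\Z_{\geq0}^d$. Each box contributes a polynomial to $H_\kappa$. By \eqref{eq:shift}, once $b_l\geq m$, increasing $b_l$ by one multiplies this polynomial by $E_{u_l}$, where
\[
E_u(t,z)=q^{-\nu(u)}t^{N\phi(u)}z^{h(u)}.
\]
Therefore
\begin{equation}\label{eq:cone}
H_\kappa\prod_{l=1}^d(1-E_{u_l})\in\C[t,z].
\end{equation}

We now remove the superfluous factors. Let $D_+(t,z)$, resp.\ $D_0(z)$, be the product of the $1-E_u$ over the $u\in\cU$ with $\phi(u)>0$, resp.\ $\phi(u)=0$. By \eqref{eq:cone}, $HD_+D_0$ is a polynomial. The series $HD_+$ lies in $\C[z][[t]]$, and $D_0$ is a nonzero polynomial in $z$ alone. So $HD_+$ has finite degree in $t$, and is itself a polynomial. Putting $z=1$ and using \eqref{eq:H}, we find that $Y_\Phi(t)D_+(t,1)$ is a polynomial.

The factors of $D_+(t,1)$ with $\nu(u)\leq0$ have all their zeros in $|t|\leq1$. The function $Y_\Phi$ is bounded on $|t|<1$, so it has no pole in the closed disc. These factors can therefore be omitted, which proves the first assertion.

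To bound the order of the poles, expand each $H_\kappa$ as a Laurent series in $z-1$ over $\C(t)$. Since $H$ is regular at $z=1$, the function $H(t,1)$ is the sum of the constant terms. Suppose that $d_0$ of the generators of $\kappa$ satisfy $\phi=0$. Their factors in \eqref{eq:cone} have at most simple zeros at $z=1$. So the constant term of $H_\kappa$ is a $\C[t]$-linear combination of the $z$-derivatives, of order at most $d_0$ and taken at $z=1$, of
\[
\prod_{\phi(u_l)>0}(1-E_{u_l})^{-1}.
\]
There are $d-d_0$ factors, each with simple poles in $t$. Hence the poles have order at most $d$.

Finally let $\Phi=1$, so that $F_\Phi=q^{-e}$. Then the definition of $H$ and the proof of \eqref{eq:cone} are valid over $\Z[q,q^{-1}]$, with $q$ an indeterminate. The remaining steps show that certain coefficients vanish, beyond bounds that do not depend on $K$. These coefficients are Laurent polynomials in $q$ that vanish at every prime power, so they vanish identically.
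\end{proof}

\section{Applications to null cones}

\begin{proof}[Proof of Theorem \ref{thmA}]
By Proposition \ref{prop:HM}, $\max_j|f_j(x)|=q^{-k\ell(x)}$ on $V(\cO)$. Hence $Z_\Phi(s)=Y_\Phi(q^{-ks/N})$, and Proposition \ref{prop:series} applies.

It remains to see that the numerator involves only integer powers of $q^{-s}$. This holds because the finite values of $k\ell$ are integers. For $\Phi=1$, the coefficients of the other powers vanish for infinitely many $q$, and thus identically.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
By Proposition \ref{prop:HM}, a vector $x\in V(\cO)$ reduces to a point of $\cN(\cO/\cP^m)$ if and only if $\ell(x)\geq m/k$. The formula is therefore \eqref{eq:integral} with $\Phi=1$. Its right side is a Laurent polynomial in $q$ with integer coefficients. It takes integer values for infinitely many $q$, so it is a polynomial.
\end{proof}

\begin{remark}
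Identity \eqref{eq:pointwise} also gives the discrete Fourier transform of the null cone. Let $p\nmid N$, let $\psi$ be an additive character modulo $\cP^m$, let $L\in V^\vee(\cO/\cP^m)$, and form $D$ with $r=m/k$. Integrating \eqref{eq:pointwise} against $\psi\circ L$ gives
\[
\sum_{x\in\cN(\cO/\cP^m)}\psi(L(x))=q^{mn}\sum_\sigma(-1)^{\dim\sigma}\vol\bigl(V_\sigma\cap V(\cO)\bigr),
\]
where $\sigma$ runs over the cells of $D$ for which $\psi\circ L$ is trivial on $V_\sigma\cap V(\cO)$.
\end{remark}

The two Theorems have a consequence over the complex numbers.

\begin{prop}
The log canonical threshold of $\cN_\C$ in $V_\C$ equals $\nu(u)/(k\phi(u))$ for some $u\in\cR$.
\end{prop}

\begin{proof}
Let $Q_m(q)$ be the polynomial of Theorem \ref{thmB}, and put $Q_0=1$. It is nonzero, since $0\in\cN$. By spreading out and the Lang--Weil estimates, its degree is the dimension of the jet scheme $\cN(\C[\pi]/\pi^m)$. By M.~Musta\c t\u a \cite{M}, the threshold is the minimum of $(mn-\deg Q_m)/m$, and this minimum is attained for all sufficiently divisible $m$. So the threshold is also the lower limit of this sequence, and it is positive.

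Write $Z_1(s)=Z(Y)$ with $Y=q^{-s}$. Then
\[
\sum_{m\geq0}q^{-mn}Q_m(q)Y^m=\frac{1-YZ(Y)}{1-Y}.
\]
By Theorem \ref{thmA} this is a rational function over the valued field $\Q((q^{-1}))$, and it is not a polynomial. Its radius of convergence is therefore the absolute value of one of its poles. The poles satisfy $Y=1$ or $Y^{k\phi(u)}=q^{\nu(u)}$ with $u\in\cR$. Hence the lower limit is $0$ or one of the stated numbers, and $0$ has been excluded.
\end{proof}

We end with examples.

\begin{example}[Quivers and quadrics]
Let $V$ be the space of representations of a connected quiver, with at least one arrow and with positive dimensions $d_i$. Let $G$ be $\prod GL_{d_i}$ modulo the scalars. The matrix of weights is the incidence matrix of a directed graph with one column deleted, so its minors are $0$ or $\pm1$ and $N=1$. Theorems \ref{thmA} and \ref{thmB} thus hold over every non-archimedean local field, for wild quivers as well as tame ones.

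For $GL_d$ acting on tuples of quadratic forms, the weights are sums of two basis vectors and $N$ is a power of $2$. The Theorems then hold for all odd $p$.
\end{example}

\begin{example}[Prehomogeneous vector spaces]
Suppose that $G_\C$ has an open orbit in $V_\C$, and let $f\in S_1$ have coprime coefficients. Then $S_j=\Z f^j$. We can take $k=1$, and $Z_\Phi(s)$ is the classical integral $\int\Phi|f|^s\,dx$. No regularity is needed.
\end{example}

\begin{example}[Binary forms]
Let $G=SL_2\times\mathbb G_m$ act on binary forms of degree $d$, with $\phi$ the second projection. In the coordinates $\delta=\alpha(y)$ and $r=\phi(y)$, the weights are $r+j\delta$ with $j=-d/2,-d/2+1,\dots,d/2$.

In \eqref{eq:integral}, combine $\delta$ with $-\delta$, and pair each open interval in $\delta>0$ with its right endpoint. Over every $K$ this gives
\[
\vol\{\ell\geq r\}=q^{-(d+1)\lceil r\rceil}+(1+q^{-1})\sum_{\delta>0}\bigl(1-q^{-b(\delta)}\bigr)\,q^{\lceil\delta\rceil-\sum_j\lceil r+j\delta\rceil^+},
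\]
where $b(\delta)$ is the number of $j<0$ with $r+j\delta\in\Z_{\geq0}$. Only finitely many terms are nonzero.

The ratios $\nu(u)/\phi(u)$ for $\phi(u)>0$ are $d+1$ and
\[
\frac{i(i+1)-2}{2i-d},\qquad d/2<i\leq d.
\]
For $d=3$ the discriminant has degree $k=4$, and we recover the known real parts $-1$ and $-5/6$ of the poles.
\end{example}

\begin{example}[A prime dividing $N$]\label{ex:wild}
In the previous example take $d=3$ and $x=X^3-\pi Y^3$. Suppose that a $G(\cO)$-translate of $x$ lies in $V_y$, where we may assume $\delta\geq0$. Since $x$ is primitive, $r-3\delta/2\leq0$. The values of $x$ at primitive vectors have valuation at most $1$, so $r+3\delta/2\leq1$. Hence $\ell(x)\leq1/2$ for every $K$.

The discriminant of $x$ is $-27\pi^2$. For $p=3$ its valuation exceeds $4\ell(x)$, so the condition on $p$ in Proposition \ref{prop:HM} cannot be dropped.
\end{example}

\end{document}
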